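\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Erlang's formulas as exact bounds]{Erlang's formulas as exact bounds for the steady state of $M/Ph/n$ and $M/Ph/n+M$ queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Erlang C formula bounds the whole stationary waiting time distribution of the $M/G/n$ queue, for every number of servers and every stable load. It is an upper bound when the service time is a sum of independent exponential variables, and a lower bound when it is a mixture of them. The Erlang A formula bounds the fraction of abandoning customers in the same directions. The upper bound on waiting times also holds at every station of a series of many-server queues.

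The upper bounds follow from an arrival theorem which needs no product form: in a monotone Markovian network, the states seen at the different types of events can be coupled so that they differ by at most one customer in each buffer. The lower bounds follow from the positivity of a semigroup acting on discrete differential forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many-server systems are usually staffed with Erlang's formulas, although these assume exponential service times. For other service laws the rigorous theory is mainly asymptotic. In the Halfin--Whitt regime, the scaled steady state of the $M/Ph/n+M$ queue converges to the invariant measure of a multidimensional diffusion \cite{DDG}, at rate $n^{-1/2}$ \cite{BD}. Jin, Pang, Xu and Xu \cite{JPXX} approximate that measure by an Euler--Maruyama scheme. The constants in these results are not explicit. They therefore do not decide whether a given number of servers meets a given target, or on which side of Erlang's formula the true value lies.

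The second question is old. Numerical work \cite{HY,Tijms} suggests that the Erlang C formula overestimates delays for Erlang distributed service and underestimates them for hyperexponential service. In 1983 Whitt \cite{Whitt83} conjectured that the stationary waiting time in the $M/G/n$ queue increases stochastically with the variability of the service time, which would imply both observations. We know of no proof of either one for general $n$, even with two phases.

In this paper we prove both, for any number of servers and phases. We also treat abandonment, finite waiting rooms and stations in series.

\subsection{Summary of results and contributions}

Customers arrive in a Poisson process of rate $\lambda>0$ and are served in order of arrival by $n$ servers. The service times are independent copies of $S$, with $\E S=1$. Let $E_1,E_2,\dots$ be independent exponential variables of mean one. We call $S$
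\begin{itemize}
\item a \emph{sum} if $S=c_0+\sum_{i\ge1}c_iE_i$ with constants $c_i\ge0$, and a \emph{finite sum} if moreover $c_0=0$ and only finitely many $c_i$ are positive;
\item a \emph{mixture} if $S=ME_1$ with $M>0$ independent of $E_1$, and a \emph{finite mixture} if moreover $M$ takes finitely many values.
\end{itemize}
Sums include the Erlang, hypoexponential, shifted exponential and deterministic laws. Mixtures are the laws with a completely monotone density. They include the hyperexponential and Lomax laws, and the Weibull and gamma laws with shape at most one. Together the two classes realize every coefficient of variation.

For $\lambda<n$, let $W$ be the stationary waiting time, and let
\[
C(n,\lambda)=\frac{\lambda^n}{n!\,(1-\lambda/n)}\Bigg(\sum_{j=0}^{n-1}\frac{\lambda^j}{j!}+\frac{\lambda^n}{n!\,(1-\lambda/n)}\Bigg)^{-1}
\]
be Erlang's delay probability. Our first main result is the following.

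\begin{theorem}[Erlang C]\label{thm:C}
Let $n\ge1$, $0<\lambda<n$ and $t\ge0$.

(i) If $S$ is a sum, then $\PP(W>t)\le C(n,\lambda)\,e^{-(n-\lambda)t}$.

(ii) If $S$ is a mixture, then $\PP(W>t)\ge C(n,\lambda)\,e^{-(n-\lambda)t}$.
\end{theorem}

Exponential service gives equality, so neither bound can be improved. For any target $\PP(W>t)\le\varepsilon$, the Erlang C staffing level is thus sufficient in case (i) and necessary in case (ii).

Now let each waiting customer abandon at rate $\alpha\ge0$, and let the system hold at most $K$ customers, where $n\le K\le\infty$. We require $\lambda<n$ only if $K=\infty$ and $\alpha=0$. Let $N$ be the stationary number in the system. The fraction of customers who are blocked or abandon is
\[
P_{\rm loss}=1-\lambda^{-1}\E[N\wedge n].
\]
Write $N^*$ and $P^*_{\rm loss}$ for the same quantities under exponential service. Then $N^*$ is the steady state of the birth--death chain with rates
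\[
\lambda_j=\lambda 1_{\{j<K\}},\qquad \delta_j=j\wedge n+\alpha(j-n)^+ .
\]

\begin{theorem}[Erlang A]\label{thm:A}
If $S$ is a finite sum, then

(i) $\E[\delta_N;N\le j]\ge\E[\lambda_N;N<j]$ for all $j\ge0$;

(ii) $P_{\rm loss}\le P^*_{\rm loss}$;

(iii) $\E[n-N\mid N<n]\le\E[n-N^*\mid N^*<n]$.

\noindent If $S$ is a finite mixture, all three inequalities are reversed.
\end{theorem}

The upper bound on waiting times remains true downstream, where the input is no longer Poisson.

\begin{theorem}[Stations in series]\label{thm:series}
Let a Poisson stream of rate $\lambda$ pass through finitely many first-come first-served stations in series, with unlimited waiting rooms and no abandonment. All service times are independent. Station $l$ has $n_l$ servers, and its service time is a finite sum of independent exponential variables, with mean $\sigma_l<n_l/\lambda$. Then the stationary waiting time at station $l$ satisfies
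\[
\PP(W_l>t)\le C(n_l,\lambda\sigma_l)\,e^{-(n_l/\sigma_l-\lambda)t},\qquad t\ge0 .
\]
\end{theorem}

Our second main result is the general principle behind the upper bounds. Let $m\ge1$. We regard $x=(x_0,\dots,x_m)\in\Z^{m+1}$ as a vector of counters, one for each type of event. Put $\one=(1,\dots,1)$, and call a function \emph{periodic} if it is invariant under $x\mapsto x+\one$. Consider the Markov chain $(X_t)$ with jumps
\[
x\to x+e_i\ \text{ at rate } r_i(x)\quad(0\le i\le m),\qquad x\to x-e_0\ \text{ at rate } s(x),
\]
where the rates are bounded and periodic. The downward jump models abandonment, and one may take $s=0$. Let $\cS\subset\Z^{m+1}/\Z\one$ be the set of states reachable from $0$. We assume the following.
\begin{itemize}
\item[(A1)] $r_i$ is nondecreasing in $x_j$ for $j\ne i$, and $s$ is nonincreasing in $x_j$ for $j\ne0$.
\item[(A2)] If $s(x)>0$, then $r_i(x-e_0)=r_i(x)$ for all $i\ge1$.
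\item[(A3)] At the state $0$, the rate $r_0$ is positive and all other rates vanish. Every state in $\cS$ leads to $0$ by jumps of the counters $1,\dots,m$ alone. The chain on $\cS$ is positive recurrent.
\end{itemize}
Let $\pi$ be the stationary law. The net flow along the edge $(x,x+e_i)$ is
\[
J_i(x)=r_i(x)\pi(x)-1_{\{i=0\}}\,s(x+e_0)\pi(x+e_0).
\]
For $i\ge1$, the normalized measure $J_i$ is the law of the state just before an event of type $i$. A \emph{cycle} is a lattice path from a point $z$ to $z+\one$ which takes each of the steps $e_0,\dots,e_m$ exactly once.

\begin{theorem}[Arrival theorem]\label{thm:cycle}
Assume (A1)--(A3). There are a constant $\theta>0$ and a random cycle with the following property. If $Y^i$ is the vertex from which the cycle takes the step $e_i$, then, modulo $\one$,
\[
J_i(x)=\theta\,\PP(Y^i=x)\qquad\text{for all $x$ and all }0\le i\le m .
\]
In particular, if $r_0\equiv\lambda$ and $s\equiv0$, then $\theta=\lambda$ and $Y^0$ has law $\pi$.
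\end{theorem}

The content of a buffer is a difference of two counters, so it varies by at most one along a cycle. For exponential stations in series, one can take the cycle to be a single customer moving through a frozen copy of the stationary network. This is the classical arrival theorem. Theorem \ref{thm:cycle} shows that a version of it survives when $\pi$ is unknown, provided the steps may be taken in a random order.

\begin{remark}
Let $\mu$ be the invariant measure of the diffusion in \cite{JPXX}, with $\alpha>0$ and $K=\infty$. By the Wasserstein convergence in \cite{BD}, $\lambda^{-1/2}\E(N-n)^+$ tends to $\int(\sum_ix_i)^+\mu(dx)$ as $n=\lambda+\beta\sqrt\lambda\to\infty$. Since $\lambda P_{\rm loss}=\alpha\E(N-n)^+$, Theorem \ref{thm:A}(ii) bounds this integral, from above for sums and from below for mixtures. The bound is the mean of $y^+$ under the density proportional to $\exp\{-\beta y-\frac12(y^-)^2-\frac\alpha2(y^+)^2\}$, whatever the number of phases.
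\end{remark}

\begin{remark}
We compare each law in the two classes with the exponential law. We make no claim about Whitt's conjecture for arbitrary pairs of laws. We also do not know whether Theorem \ref{thm:C} extends to all laws with a monotone hazard rate.
\end{remark}

\subsection{Related works}

Three lines of research are close to this paper.

{\it (a) Approximations and bounds for many-server queues.}
Besides \cite{DDG,BD,JPXX}, steady-state approximations have recently been obtained for heavy-tailed batch arrivals \cite{JPPX}. Goldberg \cite{Goldberg} studied the delay probability for general service laws in the Halfin--Whitt limit. Li and Goldberg \cite{LG} and Hong \cite{Hong} bounded the queue length uniformly in $n$. These bounds cover more service laws than ours, but they do not give an exact comparison with the $M/M/n$ waiting time distribution. The use of a Markovian model in place of general service in queues with abandonment was examined numerically in \cite{Whitt05}.

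{\it (b) Comparison of service laws.}
For $n=1$, Theorem \ref{thm:C} is a known consequence of the Pollaczek--Khinchine formula \cite{RS76,DR}. With several servers and general renewal arrivals, more variable service can reduce waiting \cite{Wolff,Whitt80}. The closest result that we know is due to Righter and Shanthikumar \cite{RS92}. They treat networks of \emph{single-server} stations with log-concave or log-convex service densities, and compare the total population with that of the exponential network.

{\it (c) Arrival theorems and stationary flows.}
The classical arrival theorem \cite{LR,SM} relies on product form. Counters and their monotone couplings are standard for discrete-event systems \cite{BCOQ,GY,Leskela}. Every stationary flow is a superposition of closed paths \cite{Kalpazidou}; the content of Theorem \ref{thm:cycle} is that each path can be chosen to use each event exactly once. Extending a Markov generator to differential forms by Cartan's formula is familiar from supersymmetric treatments of diffusions \cite{Witten,TTK}. The sign argument in Lemma \ref{lem:pos} is the non-crossing principle of Karlin and McGregor \cite{KM}.

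\subsection{Organization of the paper}
Section \ref{sec:forms} sets up two semigroups on forms, one for counters and one for mixtures. Sections \ref{sec:cycle}, \ref{sec:A} and \ref{sec:C} prove the theorems. Appendix \ref{app:A} treats stability and continuity, and Appendix \ref{app:B} proves the lemmas of Section \ref{sec:forms}.

\subsection{Notations}
The $e_i$ are the unit vectors, and vectors are compared coordinatewise. We write $\nabla_if(x)=f(x+e_i)-f(x)$, $\pi(f)=\sum_xf(x)\pi(x)$ and $\E[Z;A]=\E[Z1_A]$. The generator of the chain under discussion is $\A$. Terms multiplied by a zero rate are omitted. We say that the queue has \emph{bounded rates} if $K<\infty$ or $\alpha=0$.

\section{Discrete forms and Cartan's formula}\label{sec:forms}

\subsection{Forms I: monotone counters}\label{sec:formsI}
Assume (A1) and (A2), and let $R$ bound all the rates. For $0<u\le R$ define
\[
\Phi_{j,u}(x)=x+e_j1_{\{u\le r_j(x)\}},\qquad \Phi_{-,u}(x)=x-e_01_{\{u\le s(x)\}} .
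\]
For each index in $\{0,\dots,m,-\}$, take an independent Poisson process of points $(t,u)$ with unit intensity, and apply the corresponding map at time $t$. This constructs the chain from all initial states at once.

A \emph{path} is a sequence $\Gamma=(z_0,\dots,z_l)$, $l\ge0$, with steps in $\{e_0,\dots,e_m\}$ and $z_l\le z_0+\one$. We let the maps act on paths. By periodicity and (A1),
\[
r_i(x+e_i)=r_i(x+e_i-\one)\le r_i(x),\qquad s(x+e_0)\ge s(x).
\]
So, for a map $\Phi$ and an edge $(x,x+e_i)$, exactly one of the following cases occurs.
\begin{enumerate}
\item $\Phi$ moves both ends or neither. The image is $(\Phi(x),\Phi(x)+e_i)$.
\item $\Phi=\Phi_{j,u}$ with $j\ne i$, and only the upper end moves. The image is $(x,x+e_i,x+e_i+e_j)$.
\item $\Phi=\Phi_{i,u}$, and only the lower end moves. The image is the point $x+e_i$.
\item $\Phi=\Phi_{-,u}$ with $i\ne0$, and only the lower end moves. The image is $(x-e_0,x-e_0+e_i,x+e_i)$.
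\item $\Phi=\Phi_{-,u}$ with $i=0$, and only the upper end moves. The image is the point $x$.
\end{enumerate}
In particular every $\Phi$ is monotone. It also commutes with adding $\one$, so $\Phi(z_l)\le\Phi(z_0)+\one$. Concatenating the images of the edges of $\Gamma$ therefore gives a path from $\Phi(z_0)$ to $\Phi(z_l)$. A path with $l=0$ is simply moved by $\Phi$. We obtain a path-valued Markov chain $(\Gamma_t)$.

Here a \emph{$1$-form} is a family $\omega=(\omega_0,\dots,\omega_m)$ of bounded periodic functions. We regard $\omega_i(x)$ as a weight on the edge $(x,x+e_i)$, and write $\omega(\Gamma)$ for the total weight of a path. Cases (2)--(5) occur at the rates $\nabla_ir_j(x)$, $-\nabla_ir_i(x)$, $-\nabla_is(x)$ and $\nabla_0s(x)$. Hence the generator of $(\Gamma_t)$ maps $\omega(\Gamma)$ to $(\LL\omega)(\Gamma)$, where
\begin{align}
(\LL\omega)_i(x)={}&\sum_{j=0}^m\big[r_j(x)\nabla_j\omega_i(x)+\nabla_ir_j(x)\,\omega_j(x+e_i)\big]\notag\\
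&-s(x)\nabla_0\omega_i(x-e_0)-\nabla_is(x)\,\omega_0(x+e_i-e_0).\label{e:LI}
\end{align}
Both operators are bounded, so
\begin{equation}\label{e:path}
\E\,\omega(\Gamma_t)=(e^{t\LL}\omega)(\Gamma_0).
\end{equation}
Define the function
\[
\iota\omega(x)=\sum_{i=0}^m r_i(x)\omega_i(x)-s(x)\omega_0(x-e_0).
\]
It is the rate at which the chain collects the weight $\omega$. Note that $\iota\nabla f=\A f$.

\begin{lemma}\label{lem:intertwine}
For every $1$-form $\omega$, we have $\iota\LL\omega=\A\iota\omega$. Hence $\iota e^{t\LL}\omega=e^{t\A}\iota\omega$.
\end{lemma}

\subsection{Forms II: mixtures}\label{sec:formsII}
We use the following classical representation, which is a form of Stieltjes' continued fraction.

\begin{lemma}\label{lem:BD}
A finite mixture has the law of the passage time from $1$ to $0$ of a birth--death chain on some set $\{0,\dots,k\}$. The chain jumps from $i-1$ to $i$ at a rate $a_i>0$ for $2\le i\le k$, and from $i$ to $i-1$ at a rate $b_i>0$ for $1\le i\le k$.
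\end{lemma}

We take the states $1,\dots,k$ as service phases, and assume that the queue has bounded rates. In this subsection $\lambda=0$ is allowed. Let $x_1$ be the number of customers. For $i\ge2$, let $x_i$ be the number in service whose phase is at least $i$. The state space is
\[
\cS=\{x\in\Z^k:\ x_1\le K,\ x_1\wedge n\ge x_2\ge\dots\ge x_{k+1}:=0\}.
\]
Put $y_1=x_1\wedge n-x_2$, and $y_i=x_i-x_{i+1}$ for $i\ge2$. The chain jumps by $e_i$ at rate $r_i$ and by $-e_i$ at rate $s_i$, where
\begin{equation}\label{e:ratesII}
r_1=\lambda_{x_1},\quad s_1=b_1y_1+\alpha(x_1-n)^+,\qquad r_i=a_iy_{i-1},\quad s_i=b_iy_i\quad(i\ge2).
\end{equation}
Apart from $x_l$ itself, $r_l$ depends only on $x_{l-1}$ and is nondecreasing in it. Likewise $s_l$ depends only on $x_{l+1}$ and is nonincreasing in it.

For a tuple $I=(i_1,\dots,i_p)$ of distinct indices, put $e_I=\sum_{i\in I}e_i$. Call $(x,I)$ a \emph{cell} if $x+e_{I'}\in\cS$ for every subset $I'$ of $I$. A \emph{$p$-form} is a bounded function $\omega_I(x)$ on the cells with $|I|=p$ which is antisymmetric in $I$. We write $\omega\ge0$ if $\omega_I\ge0$ for all increasing $I$. Define
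\begin{align*}
(\D\omega)_I(x)&=\sum_{q=1}^{|I|}(-1)^{q-1}\nabla_{i_q}\omega_{I\setminus i_q}(x),\\
(\iota\omega)_I(x)&=\sum_{l\notin I}\big[r_l(x)\,\omega_{lI}(x)-s_l(x+e_I)\,\omega_{lI}(x-e_l)\big],
\end{align*}
where $lI=(l,i_1,\dots,i_p)$. The numbers $r_l(x)$ and $s_l(x+e_I)$ are the minima of $r_l$ and $s_l$ over the corners of $(x,I)$. So each term with a positive rate refers to a cell.

As usual $\D\D=0$. On functions we set $\iota f=0$, and we have $\iota\D f=\A f$. We extend $\A$ to all forms by Cartan's formula
\[
\LL=\D\iota+\iota\D .
\]
This operator is bounded and commutes with $\D$.

\begin{lemma}\label{lem:pos}
(i) If $\omega\ge0$ is a form of any degree, then $e^{t\LL}\omega\ge0$ for all $t\ge0$.

(ii) If $\Omega\ge0$ is a $2$-form, then $\iota\iota\Omega\ge0$.
\end{lemma}

\section{Proof of Theorem \ref{thm:cycle}}\label{sec:cycle}

\begin{proof}[{\bf Proof of Theorem \ref{thm:cycle}}]
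Start the chain of Section \ref{sec:formsI} from the single edge $\Gamma_0=(0,e_0)$. The endpoints $X_t$ and $X'_t$ of $\Gamma_t$ are copies of the original chain, started from $0$ and $e_0$. Both lie in $\cS$ modulo $\one$. At $0$ only $r_0$ is positive, so Lemma \ref{lem:intertwine} and \eqref{e:path} give
\begin{equation}\label{e:transient}
\E\,\iota\omega(X_t)=(\iota e^{t\LL}\omega)(0)=r_0(0)\,(e^{t\LL}\omega)_0(0)=r_0(0)\,\E\,\omega(\Gamma_t).
\end{equation}

We claim that $\Gamma_t$ eventually becomes a point or a cycle, almost surely. Suppose that $X_t\in\Z\one$. Then $X'_t-X_t$ is one of finitely many vectors. By (A3), some sequence of maps $\Phi_{j,u}$ with $j\ge1$ and small $u$ takes $X'_t$ into $\Z\one$. These maps do not move $X_t$. The probability that exactly such a sequence occurs in the next unit of time is bounded below. After it, $X'=X$ or $X'=X+\one$, and either relation persists forever. Since $X$ returns to $\Z\one$ at arbitrarily large times, the claim follows from the strong Markov property.

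Modulo $\one$, the law of $X_t$ converges to $\pi$, and only finitely many paths start at a given point. Hence the laws of $\Gamma_t$ modulo $\one$ are tight on a countable set. Along a sequence of times tending to infinity, they converge in total variation to the law of a random path $\Gamma$. By the claim, $\Gamma$ is a point or a cycle. Passing to the limit in \eqref{e:transient} gives
\[
\sum_{x,i}J_i(x)\omega_i(x)=\pi(\iota\omega)=r_0(0)\,\E\,\omega(\Gamma).
\]
By (A3), some $J_i$ with $i\ge1$ is not zero, so $\theta=r_0(0)\PP(\Gamma\text{ is a cycle})$ is positive. Condition $\Gamma$ on being a cycle, and let $\omega$ be the indicator of one edge modulo $\one$. This gives the assertion.
\end{proof}

We record how the cycle will be used. Fix a counter $p$, and let $G$ be periodic and nonincreasing in every coordinate other than $x_p$. Read the cycle starting with its step $e_p$. For $i\ne p$, a representative of $Y^i$ then satisfies $Y^p+e_p\le Y^i\le Y^p+\one$, and these three points have the same coordinate $p$. Therefore
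\begin{equation}\label{e:sandwich}
G(Y^p)\le G(Y^i)\le G(Y^p+e_p)\qquad\text{for all }0\le i\le m .
\end{equation}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We need a standard stability statement, which is proved in Appendix \ref{app:A}.

\begin{proposition}\label{p:stable}
Consider one or more stations as in Theorem \ref{thm:series}, with arbitrary phase-type service laws. The chain of queue lengths and phases is positive recurrent, and its stationary population has a finite mean.
\end{proposition}

For mixtures, the next proposition takes the place of Theorem \ref{thm:cycle}. In the setting of Section \ref{sec:formsII}, let $v_i>0$ be the mean passage time from phase $i$ to $i-1$. Then $v_1=1$ and $b_iv_i-a_{i+1}v_{i+1}=1$, with $a_{k+1}=0$. So the expected work $V(x)=\sum_iv_ix_i$ satisfies
\begin{equation}\label{e:AV}
\A V(x)=\lambda_{x_1}-\delta_{x_1}.
\end{equation}

\begin{proposition}\label{p:sign}
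In the setting of Section \ref{sec:formsII}, let $\omega$ be a $1$-form with $\D\omega\ge0$.

(i) For all $t\ge0$, we have $\D e^{t\LL}\omega\ge0$ and $\iota e^{t\LL}\omega\ge e^{t\A}\iota\omega$.

(ii) If $\lambda>0$ and $\pi$ is the stationary law, then $\pi(\iota\omega)\le0$.
\end{proposition}

\begin{proof}
(i) Put $\omega^t=e^{t\LL}\omega$. By Lemma \ref{lem:pos}, $\D\omega^t=e^{t\LL}\D\omega\ge0$, and
\[
\frac{d}{dt}\,\iota\omega^t=\iota\D\iota\omega^t+\iota\iota\D\omega^t\ge\A\iota\omega^t .
\]
Duhamel's formula gives the second inequality.

(ii) By (i), $\pi(\iota\omega)\le\pi(\iota\omega^t)$. It suffices to show that $\omega^t\to0$ pointwise and boundedly. The form $\D V$ has the constant positive components $v_i$. By Lemma \ref{lem:pos}(i), $|\omega^t|\le c\,e^{t\LL}\D V$ for some constant $c$. By \eqref{e:AV}, $\LL\D V=\D\A V\le0$, so $0\le e^{t\LL}\D V\le\D V$. Moreover, by Dynkin's formula,
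\[
e^{t\LL}\D V=\D\Big(V+\int_0^te^{u\A}\A V\,du\Big)=\D V_t,\qquad V_t(x):=\E_xV(X_t).
\]
Either $\cS$ is finite or Proposition \ref{p:stable} applies, so $\pi(V)<\infty$. Since $\PP_x(X_t=z)\le\pi(z)/\pi(x)$, dominated convergence gives $V_t(x)\to\pi(V)$ for every $x$. Hence $\D V_t\to0$.
\end{proof}

The next lemma converts an inequality between flows into one for the number of idle servers.

\begin{lemma}\label{lem:idle}
Let $Z$ take values in $\{0,1,\dots\}$, with $\PP(Z=0)>0$. Suppose that $\E[Z;Z\le j]\ge\lambda\PP(Z<j)$ for $1\le j<n$. Then $\E[n-Z\mid Z<n]$ is at most its value for the Poisson law of mean $\lambda$. If moreover $\E[Z\wedge n]=\lambda<n$, then $\PP(Z\ge n)\le C(n,\lambda)$. If the assumed inequalities for $1\le j<n$ are reversed, so are both conclusions.
\end{lemma}

\begin{proof}
Put $T_j=\E(j-Z)^+$ and $u_j=T_j/\PP(Z<j)$, so that $u_1=1$. For $1\le j<n$,
\[
T_j=j\PP(Z\le j)-\E[Z;Z\le j]\le j\PP(Z\le j)-\lambda T_j/u_j .
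\]
Hence
\[
u_{j+1}=1+\frac{T_j}{\PP(Z\le j)}\le1+\frac{ju_j}{u_j+\lambda}.
\]
The right side increases with $u_j$, and the Poisson law gives equality. The first claim follows by induction. If $\E[Z\wedge n]=\lambda$, then $\PP(Z<n)=(n-\lambda)/u_n$. The $M/M/n$ steady state satisfies this identity with the Poisson value of $u_n$, which gives the second claim. Each step can be reversed.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:A}}]
In Steps 1--3 the queue has bounded rates. We first show that, for every bounded nondecreasing $g$,
\begin{equation}\label{e:key}
\E[\delta_N\,g(N)]\le\E[\lambda_N\,g(N+1)]
\end{equation}
for finite sums, and that the reverse holds for finite mixtures.

\emph{Step 1: sums.} Let the service consist of $k$ consecutive phases with rates $\mu_i$, where $\sum_i\mu_i^{-1}=1$. Let $x_0$ count admissions minus abandonments, and let $x_i$ count completions of phase $i$. The number of customers is $N(x)=x_0-x_k$. Write $[u]=u^+\wedge n$. The rates are
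\begin{equation}\label{e:ratesI}
\begin{gathered}
r_0=\lambda1_{\{N<K\}},\qquad s=\alpha(N\wedge K-n)^+,\\
r_1=\mu_1\big[x_0\wedge(x_k+n)-x_1\big],\qquad r_i=\mu_i[x_{i-1}-x_i]\quad(2\le i\le k).
\end{gathered}
\end{equation}
They satisfy (A1). If $s(x)>0$ then $x_0>x_k+n$, which gives (A2). The queue can empty without arrivals, so (A3) holds; for $K=\infty$ we use Proposition \ref{p:stable}.

On $\cS$ we have $N\wedge n=\sum_{i\ge1}r_i/\mu_i$. Theorem \ref{thm:cycle} and \eqref{e:sandwich}, with $p=0$ and $G=g(N)$, give
\begin{align*}
\E[(N\wedge n)g(N)]&=\theta\sum_{i=1}^k\mu_i^{-1}\E\,g(N(Y^i))\le\theta\,\E\,g(N(Y^0)+1)\\
&=\E[\lambda_Ng(N+1)]-\alpha\E[(N-n)^+g(N)] .
\end{align*}
This is \eqref{e:key}.

\emph{Step 2: mixtures.} In the setting of Section \ref{sec:formsII}, define
\begin{equation}\label{e:omega}
\omega_1(x)=g(x_1+1),\qquad \omega_i(x)=v_i\,g(x_1)\quad(i\ge2).
\end{equation}
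Then $(\D\omega)_{1i}=v_i(g(x_1+1)-g(x_1))\ge0$, and $(\D\omega)_{il}=0$ for $i,l\ge2$. By \eqref{e:AV},
\begin{equation}\label{e:iomega}
\iota\omega(x)=\lambda_{x_1}g(x_1+1)-\delta_{x_1}g(x_1).
\end{equation}
Proposition \ref{p:sign}(ii) now gives the reverse of \eqref{e:key}.

\emph{Step 3: consequences.} The choice $g=-1_{(-\infty,j]}$ gives (i), and Lemma \ref{lem:idle} then gives (iii). The choices $g=\pm1$ give $\E\lambda_N=\E\delta_N$. Hence
\[
\lambda P_{\rm loss}=\E\,c(N),\qquad c(j):=\lambda-\lambda_j+\alpha(j-n)^+ .
\]
If $K=\infty$, then $\alpha=0$ and both sides of (ii) vanish. So let $K<\infty$.

Consider the birth--death chain on $\{0,\dots,K-1\}$ with birth rate $\lambda_{j+1}$ and death rate $\delta_j$ at $j$. Stop it with the outcome ``served'' at rate $1_{\{j<n\}}$, and with the outcome ``lost'' at rate $c(j+1)-c(j)$. It is stopped almost surely. Let $h(j)$ be the probability of ``lost'' when it starts from $j$.

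The function $h$ is nondecreasing. Indeed, if $j\le n-2$, the chain started from $j$ must visit $j+1$ before it can be lost, so $h(j)\le h(j+1)$. If $j\ge n-1$, the chain started from $j+1$ must visit $j$ before it can be served, so $1-h(j+1)\le1-h(j)$.

The total stopping rate at $j$ is $\lambda_j-\lambda_{j+1}+\delta_{j+1}-\delta_j$. So the first-step equation for $h(j)$ reads $F(j+1)=F(j)$, where
\[
F(j)=\lambda_jh(j)-\delta_jh(j-1)+c(j),\qquad 0\le j\le K .
\]
Thus $F$ is constant. By detailed balance for $N^*$, its value is $\E\,c(N^*)$. Therefore
\[
\E\,c(N^*)-\E\,c(N)=\E[\lambda_Nh(N)-\delta_Nh(N-1)] .
\]
Apply \eqref{e:key}, or its reverse, to $g(j)=h(j-1)$, extended by constants outside $\{1,\dots,K\}$. This proves (ii).

\emph{Step 4: $K=\infty$ and $\alpha>0$.} For finite $K$ we have $\alpha\E(N-n)^+\le\lambda$. So the stationary laws are tight as $K\to\infty$. Every limit solves the balance equations for $K=\infty$, since each equation involves finitely many states. That chain is irreducible and does not explode, so the limit is its stationary law. The inequalities (i)--(iii) involve only bounded functions of $N$, and they pass to the limit.
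\end{proof}

\section{Proofs of Theorems \ref{thm:C} and \ref{thm:series}}\label{sec:C}

In both proofs we bound the probability that all servers are busy. We then derive a differential inequality for the tail of the waiting time.

\begin{proof}[{\bf Proof of Theorem \ref{thm:series}}]
Use counter $0$ for the arrivals, with $r_0=\lambda$ and $s=0$, and one counter for each phase of each station. The phase rates are as in \eqref{e:ratesI}, with the last counter of the previous station as the input. Then (A1)--(A3) hold, by Proposition \ref{p:stable}. In Theorem \ref{thm:cycle} we have $\theta=\lambda$, and $Y^0$ has law $\pi$.

Fix a station, and rescale time so that its mean service time is one. Let it have $n$ servers, input counter $p$, and phase counters $p+1,\dots,p+k$ with rates $\mu_1,\dots,\mu_k$. Put $N=x_p-x_{p+k}$. For every bounded periodic $G$,
\begin{equation}\label{e:busy}
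\pi\big((N\wedge n)G\big)=\lambda\sum_{i=1}^k\mu_i^{-1}\,\E\,G(Y^{p+i}).
\end{equation}
In particular $\pi(N\wedge n)=\lambda$. By \eqref{e:sandwich},
\[
N(Y^{p+i})\le N(Y^p)+1\le N(Y^0)+1 .
\]
Taking $G=1_{\{N\le j\}}$ in \eqref{e:busy} shows that the law of $N$ under $\pi$ satisfies the hypothesis of Lemma \ref{lem:idle}. Hence $\pi(N\ge n)\le C(n,\lambda)$.

Let $\A^\circ$ be the generator in which only the counters $p+1,\dots,p+k$ move, and put $G_t=e^{t\A^\circ}1_{\{N\ge n\}}$. Then $G_t(x)$ is the probability that a customer who finds the state $x$ at this station waits longer than $t$. It depends only on $x_p,\dots,x_{p+k}$, and it vanishes where $N<n$. Since the maps $\Phi_{j,u}$ are monotone, $G_t$ is nonincreasing in the coordinates other than $x_p$.

Put $H(t)=\pi(G_t)$. The state found by a customer has the law of $Y^p$. By \eqref{e:sandwich} and \eqref{e:busy},
\[
\PP(W_l>t)=\E\,G_t(Y^p)\le H(t),\qquad nH(t)\le\lambda\,\E\,G_t(Y^p+e_p).
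\]
We also have $\A G_t=\A^\circ G_t+r_p\nabla_pG_t$ and $\pi(\A G_t)=0$. It follows that
\[
H'(t)=\pi(\A^\circ G_t)=\lambda\,\E\,G_t(Y^p)-\lambda\,\E\,G_t(Y^p+e_p)\le-(n-\lambda)H(t).
\]
Since $H(0)\le C(n,\lambda)$, we obtain $\PP(W_l>t)\le C(n,\lambda)e^{-(n-\lambda)t}$. Undoing the rescaling completes the proof.
\end{proof}

To pass from finitely many phases to general laws we use the following continuity property. It is well known, and Appendix \ref{app:A} contains a proof.

\begin{proposition}\label{p:cont}
Let $\lambda<n$, and let $S_j$ and $S$ have mean one, with $\E|S_j-S|\to0$. Then, along a subsequence, the stationary $M/G/n$ waiting time for $S_j$ converges in law to that for $S$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:C}}]
\emph{Step 1: finitely many phases.} For finite sums, (i) is Theorem \ref{thm:series} with one station.

Let $S$ be a finite mixture. We use Section \ref{sec:formsII} with $K=\infty$ and $\alpha=0$. Write $\A^\circ,\iota^\circ,\LL^\circ$ for the operators with $\lambda$ replaced by $0$. Put
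\[
G_t=e^{t\A^\circ}1_{\{x_1\ge n\}},\qquad H(t)=\pi(G_t).
\]
Poisson arrivals see time averages, so $H(t)=\PP(W>t)$. Theorem \ref{thm:A}(i) and Lemma \ref{lem:idle} give $H(0)\ge C(n,\lambda)$.

Let $\omega$ be the form \eqref{e:omega} with $g=1_{[n,\infty)}$, and put $\omega^t=e^{t\LL^\circ}\omega$. By \eqref{e:iomega}, $\iota^\circ\omega=-nG_0$. Proposition \ref{p:sign}(i), with arrival rate $0$, gives
\begin{equation}\label{e:a}
\D\omega^t\ge0,\qquad \iota^\circ\omega^t\ge-nG_t .
\end{equation}
We claim that
\begin{equation}\label{e:b}
\omega^t_1(x)\ge G_t(x+e_1).
\end{equation}
Write $\omega=\D G_0+\eta$, where $\eta_i=v_iG_0\ge0$ for all $i$. Then $\omega^t=\D G_t+\eta^t$, with $\eta^t=e^{t\LL^\circ}\eta\ge0$. On $\{x_1\ge n\}$ the rates \eqref{e:ratesII} do not depend on $x_1$. So formula \eqref{e:LII} in Appendix \ref{app:B}, with $I=(1)$, shows that $\partial_t\eta^t_1=\A^\circ\eta^t_1$ on this set. The function $G_t$ solves the same equation with the same initial value. Outside this set, $\eta_1^t\ge0=G_t$. The maximum principle gives $\eta^t_1\ge G_t$. Thus $\omega_1^t\ge\nabla_1G_t+G_t$, which is \eqref{e:b}.

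Now apply Proposition \ref{p:sign}(ii) to $\omega^t$, with the true arrival rate. Since $\iota\omega^t=\lambda\omega^t_1+\iota^\circ\omega^t$, the bounds \eqref{e:a} and \eqref{e:b} give
\[
\lambda\,\pi\big(G_t(\cdot+e_1)\big)-nH(t)\le\pi(\iota\omega^t)\le0 .
\]
By stationarity, $H'(t)=-\lambda\pi(\nabla_1G_t)\ge-(n-\lambda)H(t)$. This proves (ii) for finite mixtures.

\emph{Step 2: general laws.} If $S$ is a sum, replace $c_0+\sum_{i>j}c_iE_i$ by an independent Erlang variable with $j$ phases and the same mean. If $S=ME_1$, replace $M$ by its conditional expectations with respect to increasing finite $\sigma$-fields which generate $\sigma(M)$. In both cases we obtain variables $S_j$ of mean one with $\E|S_j-S|\to0$. By Proposition \ref{p:cont}, we may assume that the corresponding waiting times $W^{(j)}$ converge in law to $W$.

For sums, $\PP(W>t)\le\liminf_j\PP(W^{(j)}>t)$, which gives (i). For mixtures and $u>t$,
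\[
\PP(W>t)\ge\PP(W\ge u)\ge\limsup_j\PP(W^{(j)}\ge u)\ge C(n,\lambda)e^{-(n-\lambda)u}.
\]
Letting $u\downarrow t$ gives (ii).
\end{proof}

\appendix

\section{Proofs of Propositions \ref{p:stable} and \ref{p:cont}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{p:stable}]
Let $N_l$ be the number of customers at station $l$. Let $V_l$ be the expected remaining service at station $l$ of all the customers now in stations $1,\dots,l$, and put $V_0=0$. Then $V_l$ lies between two positive multiples of $N_1+\dots+N_l$, and $\A V_l=\lambda\sigma_l-N_l\wedge n_l$. If $N_l<n_l$, then $V_l$ is at most a constant times $1+V_{l-1}$. The jumps and rates are bounded, so for some constant $c$,
\[
\A V_l^2\le-2(n_l-\lambda\sigma_l)V_l+c\,(1+V_{l-1}).
\]
For small $\varepsilon>0$, it follows that $\A\sum_l\varepsilon^lV_l^2\le c'-c''\sum_lN_l$ with $c''>0$. Foster's criterion gives positive recurrence and $\pi(\sum_lN_l)\le c'/c''$.
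\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cont}]
The ordered workloads found by successive customers follow the recursion $w\mapsto\mathcal R(w+Se_1-\tau\one)^+$. Here $\tau$ is the interarrival time and $\mathcal R$ is increasing rearrangement. The waiting time is the first coordinate. Kiefer and Wolfowitz \cite{KW} proved that, if $\lambda\E S<n$, this chain converges in law from every initial state to a unique stationary law.

Choose a subsequence with $\sum_j\E|S_j-S|<n/\lambda-1$, and put $\bar S=S+\sum_j|S_j-S|$. Then $S_j\le\bar S$ and $\lambda\E\bar S<n$. The recursion is nondecreasing in $(w,S)$. So the stationary laws for the $S_j$ are stochastically dominated by that for $\bar S$, and they are tight. The recursion is also continuous, so each limit law is stationary for $S$. Uniqueness completes the proof.
\end{proof}

\section{Proofs of the lemmas in Section \ref{sec:forms}}\label{app:B}

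\begin{proof}[Proof of Lemma \ref{lem:intertwine}]
Put $\Omega_{ji}=\nabla_j\omega_i-\nabla_i\omega_j$. By the product rule,
\begin{align*}
\nabla_i(\iota\omega)(x)={}&\sum_j\big[r_j(x)\nabla_i\omega_j(x)+\nabla_ir_j(x)\,\omega_j(x+e_i)\big]\\
&-s(x)\nabla_i\omega_0(x-e_0)-\nabla_is(x)\,\omega_0(x+e_i-e_0).
\end{align*}
Comparing with \eqref{e:LI}, we find $\LL\omega=\nabla\iota\omega+\xi$, where
\[
\xi_i(x)=\sum_jr_j(x)\Omega_{ji}(x)-s(x)\Omega_{0i}(x-e_0).
\]
Since $\Omega$ is antisymmetric, $\sum_{i,j}r_ir_j\Omega_{ji}=0$. What remains is
\[
\iota\xi(x)=s(x)\sum_{i\ge1}\big[r_i(x-e_0)-r_i(x)\big]\Omega_{0i}(x-e_0),
\]
which vanishes by (A2). Hence $\iota\LL\omega=\iota\nabla\iota\omega=\A\iota\omega$. The operators are bounded, so the exponential series gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BD}]
The Laplace transform is $\varphi(z)=\sum_{i=1}^kp_i\mu_i/(z+\mu_i)$, with $p_i>0$ and distinct $\mu_i>0$. We use induction on $k$, with no restriction on the mean. The case $k=1$ is clear.

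Between consecutive poles, $\varphi'<0$ and $\varphi$ changes sign. So $\varphi$ has $k-1$ simple zeros $-\nu_l<0$, and by its degree it has no others. Hence
\[
\frac1{\varphi(z)}=\frac z{b_1}+\gamma_0-\sum_{l=1}^{k-1}\frac{\gamma_l}{z+\nu_l},\qquad b_1=\sum_ip_i\mu_i,\qquad \gamma_l=-\frac1{\varphi'(-\nu_l)}>0 .
\]
Put $a_2=b_1\sum_{l\ge1}\gamma_l/\nu_l$ and $\psi(z)=(b_1/a_2)\sum_{l\ge1}\gamma_l/(z+\nu_l)$. Then $\psi$ is the transform of a mixture of $k-1$ exponential laws. Using $\varphi(0)=1$ to find $\gamma_0$, we obtain
\[
\varphi(z)=\frac{b_1+a_2\psi(z)\varphi(z)}{z+b_1+a_2}.
\]
This is the first-step equation for the passage time from $1$ to $0$, when the passage time from $2$ to $1$ has transform $\psi$. The induction hypothesis provides the remaining rates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
(i) Let $I[i\to l]$ be the tuple $I$ with the entry $i$ replaced by $l$. By antisymmetry,
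\begin{align*}
(\D\omega)_{lI}&=\nabla_l\omega_I-\sum_{i\in I}\nabla_i\omega_{I[i\to l]},\\
(\D\iota\omega)_I&=\sum_{i\in I}\ \sum_{l\notin I\setminus i}\nabla_i\Big[r_l(\cdot)\,\omega_{I[i\to l]}(\cdot)-s_l(\cdot+e_I-e_i)\,\omega_{I[i\to l]}(\cdot-e_l)\Big].
\end{align*}
Insert the first line in the definition of $\iota\D\omega$, and add the second. This gives
\begin{align}
(\LL\omega)_I(x)={}&-\sum_{l=1}^k\big[r_l(x)+s_l(x+e_I)\big]\omega_I(x)\notag\\
&+\sum_{l\notin I}\big[r_l(x)\,\omega_I(x+e_l)+s_l(x+e_I)\,\omega_I(x-e_l)\big]\notag\\
&+\sum_{i\in I}\big[r_i(x+e_i)\,\omega_I(x+e_i)+s_i(x+e_I-e_i)\,\omega_I(x-e_i)\big]\label{e:LII}\\
&+\sum_{i\in I,\ l\notin I}\big[r_l(x+e_i)-r_l(x)\big]\,\omega_{I[i\to l]}(x+e_i)\notag\\
&+\sum_{i\in I,\ l\notin I}\big[s_l(x+e_I-e_i)-s_l(x+e_I)\big]\,\omega_{I[i\to l]}(x-e_l).\notag
\end{align}
All the coefficients after the first line are nonnegative. Those in the last two lines vanish unless $|l-i|=1$. If $I$ is increasing, $l\notin I$ and $|l-i|=1$, then $I[i\to l]$ is also increasing. Hence $\LL+c$ preserves nonnegative forms when the constant $c$ is large. So does $e^{t\LL}=e^{-ct}e^{t(\LL+c)}$.

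(ii) In $\iota\iota\Omega$, the terms with two upward rates cancel by antisymmetry, and so do those with two downward rates. The others give
\[
\iota\iota\Omega(x)=\sum_{l\ne i}\big[s_l(x)\,r_i(x-e_l)-r_i(x)\,s_l(x+e_i)\big]\,\Omega_{li}(x-e_l).
\]
By \eqref{e:ratesII}, the bracket vanishes unless $i=l+1$. So let $i=l+1$. If $l\ge2$, or if $l=1$ and $x_1\le n$, then both products equal $a_{l+1}b_ly_l(y_l-1)$. If $l=1$ and $x_1>n$, then a departure does not change $y_1$. With $q=x_1-n$, the bracket is then
\[
(b_1y_1+\alpha q)\,a_2y_1-a_2y_1\big(b_1(y_1-1)+\alpha q\big)=a_2b_1y_1 .
\]
Therefore $\iota\iota\Omega(x)=a_2b_1y_1\,1_{\{x_1>n\}}\,\Omega_{12}(x-e_1)\ge0$.
\end{proof}

\end{document}
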